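\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\FLew}{\mathsf{FL_{ew}}}
\newcommand{\imp}{\rightarrow}

\begin{document}
\title{Finite projective residuated lattices and hoops:\\ elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this note we give a short proof of the theorem of Aglian\`o and Ugolini that the two-element Boolean algebra is the only finite projective $\FLew$-algebra. The proof uses one explicit surjection and the multiplication of real numbers, and needs no results on splitting algebras. It also shows that a projective $\FLew$-algebra has no finite subalgebra other than $\{0,1\}$. We then prove, again directly from the axioms, their theorems on finitely projective hoops and bounded hoops.
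\end{abstract}

\section{Introduction}

This note is about finite projective algebras among commutative integral residuated structures. These were studied by Aglian\`o and Ugolini \cite{AU}, whose leading result \cite[Theorem 3.6]{AU} is that the two-element Boolean algebra $\alg 2$ is the only finite projective algebra in the variety $\FLew$ of bounded commutative integral residuated lattices.

Their proof has three steps. Ordinal sums show that a finite projective algebra is subdirectly irreducible. An argument going back to McKenzie shows that it is then a splitting algebra. Finally, a theorem of Kowalski and Ono \cite{KO} says that $\alg 2$ is the only splitting algebra in $\FLew$. Nearly all the difficulty lies in this last theorem, which is the main result of a separate paper. Another possible route goes through the disjunction property and the semisimplicity of free $\FLew$-algebras \cite{KO2}, and so it also rests on a substantial theorem. We know of no earlier direct proof.

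The proof in Section~\ref{sec:flew} uses only the definitions. We attach to the elements of an algebra real weights, which are multiplied together with the elements and are at most $\frac12$ except at the top. A section of the map that forgets the weights must give a positive weight to $a$ or to $\neg a$, and a weight strictly between $0$ and $1$ has infinitely many powers. The type of construction is not new: conuclear images of direct products like ours were used by Hor\v{c}\'{\i}k and Terui \cite{HT}, following work of Souma \cite{Souma}, to prove the disjunction property, and Botur's products of hoops \cite{Botur} have a similar implication. Our contribution is the choice of the second factor and the application to projectivity.

The other main results of \cite{AU} describe the finitely projective hoops and bounded hoops \cite[Theorems 5.3 and 5.14]{AU}. They depend on the identity $u\imp ab=(u\imp a)(u\imp b)$ for idempotent $u$, which Ferreirim \cite{Fer} proved for $k$-potent hoops and Veroff and Spinks \cite{VS} proved in general with an automated theorem prover. Arthan and Oliva obtained it, in a more general form, from the structure theory of hoops \cite{AO1}, and also by a derivation that uses nine auxiliary terms and applies divisibility three times \cite{AO2}. In Section~\ref{sec:hoops} we prove the identity in a few lines, applying divisibility once, and we reduce the bounded case to the unbounded one.

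\section{Preliminaries}

Each algebra considered here is a commutative monoid $\langle A,\cdot,1\rangle$ with a partial order whose top is $1$ and with an operation $\imp$ such that
$$
ab\le c \quad\Longleftrightarrow\quad a\le b\imp c .
$$
We use freely the standard consequences of this law. The product is monotone; $\imp$ is antitone in its first argument and monotone in its second; $a\le b$ if and only if $a\imp b=1$; and
$$
ab\le a,\qquad 1\imp a=a,\qquad b\le a\imp b,\qquad a(a\imp b)\le b,\qquad a\imp(b\imp c)=ab\imp c .
$$
Such a structure is a \emph{commutative integral residuated lattice} if the order is a lattice and $\vee,\wedge$ are in the signature. It is a \emph{hoop}, in the signature $\{\cdot,\imp,1\}$, if it satisfies the divisibility law $x(x\imp y)\approx y(y\imp x)$. We need this law only in the form
\begin{equation}\label{div}
x\le y\quad\Longrightarrow\quad x=y(y\imp x).\tag{D}
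\end{equation}
Adding a constant $0$ for the least element gives \emph{$\FLew$-algebras} and \emph{bounded hoops} respectively; we then write $\neg a$ for $a\imp 0$. For every bounded algebra $\alg B$, the assignment $0\mapsto0$, $1\mapsto1$ is the unique homomorphism $\alg 2\to\alg B$.

An algebra $\alg A$ in a variety $\mathsf V$ is \emph{projective} in $\mathsf V$ if, whenever $h\colon\alg A\to\alg C$ and $g\colon\alg B\to\alg C$ are homomorphisms in $\mathsf V$ and $g$ is onto, $h=gf$ for some homomorphism $f\colon \alg A\to\alg B$. A finite $\alg A$ is \emph{finitely projective} if this holds for all finite $\alg B$ and $\alg C$. A \emph{section} of $g$ is a homomorphism $f$ with $gf=\mathrm{id}$. Taking $h=\mathrm{id}$ shows that every surjective homomorphism onto a projective algebra has a section.

\section{Projectivity in $\FLew$}\label{sec:flew}

Given $\alg A\in\FLew$, let
$$
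A^*=\bigl(A\times[0,\tfrac12]\bigr)\cup\{(1,1)\}.
$$
The order, the lattice operations and the product on $A^*$ are defined coordinatewise, with the usual order and product of real numbers in the second coordinate. The constants are $(0,0)$ and $(1,1)$. With the convention $t/0=\infty$ for all $t\ge0$, we put
$$
(a,s)\imp(b,t)=
\begin{cases}
(1,1) & \text{if } (a,s)\le(b,t),\\[2pt]
\bigl(a\imp b,\ \min\{\tfrac12,\,t/s\}\bigr) & \text{otherwise.}
\end{cases}
$$
In particular,
\begin{equation}\label{neg}
\neg(a,0)=(\neg a,\tfrac12)\qquad\text{whenever } a\ne0.\tag{N}
\end{equation}

\begin{lemma}\label{cover}
$\alg A^*$ is an $\FLew$-algebra, and the first projection $\pi\colon\alg A^*\to\alg A$ is a surjective homomorphism.
\end{lemma}
\begin{proof}
The set $A\times[0,\frac12]$ is a lattice with bottom $(0,0)$ and is closed under products, while $(1,1)$ is a new top and the unit. It remains to see that, for $p=(a,s)$ and $q=(b,t)$, the solutions of $rp\le q$ are the elements $r\le p\imp q$.

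If $p\le q$, every $r$ is a solution. If $p\not\le q$, then $(1,1)$ is not a solution, and $(c,v)\in A\times[0,\frac12]$ is a solution exactly when $c\le a\imp b$ and $v\le t/s$. In both cases this is what is required.

The map $\pi$ is onto and preserves the constants and the coordinatewise operations. It preserves $\imp$ because $(a,s)\le(b,t)$ implies $a\imp b=1$.
\end{proof}

This is all we need for the main theorem.

\begin{theorem}\label{main}
An $\FLew$-algebra is finite and projective in $\FLew$ if and only if it is isomorphic to $\alg 2$.
\end{theorem}
\begin{proof}
The algebra $\alg 2$ is projective because it has exactly one homomorphism into each $\FLew$-algebra.

Conversely, let $\alg A$ be projective and let $f\colon\alg A\to\alg A^*$ be a section of $\pi$. Since $f(0)=(0,0)$ and $f(1)=(1,1)$, we have $0\ne1$ in $\alg A$. Suppose that $a\in A\setminus\{0,1\}$. Then $f(a)=(a,t)$ with $t\le\frac12$, because $a\ne1$.
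\begin{itemize}
\item If $t>0$, the elements $f(a^n)=(a^n,t^n)$, $n\geq 1$, are pairwise distinct.
\item If $t=0$, then $f(\neg a)=\neg(a,0)=(\neg a,\frac12)$ by \eqref{neg}, so the elements $f((\neg a)^n)=((\neg a)^n,2^{-n})$, $n\ge1$, are pairwise distinct.
\end{itemize}
In either case $\alg A$ is infinite. So if $\alg A$ is finite, then $A=\{0,1\}$ and $\alg A\cong\alg 2$.
\end{proof}

Finiteness was used only in the last sentence, so we have also proved the following.

\begin{corollary}
Let $\alg A$ be projective in $\FLew$ and let $a\in A\setminus\{0,1\}$. Then the powers of $a$, or the powers of $\neg a$, are pairwise distinct. Hence $\{0,1\}$ is the only finite subalgebra of $\alg A$.
\end{corollary}

\section{Divisible residuated structures}\label{sec:hoops}

In the presence of divisibility, finite sections are plentiful. They come from the following known lemma \cite{Fer,VS}, for which we give a direct proof.

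\begin{lemma}\label{endo}
If $u$ is an idempotent element of a hoop $\alg B$, then $j(x)=u\imp x$ is an endomorphism of $\alg B$.
\end{lemma}
\begin{proof}
Clearly $j(1)=1$ and $j(j(a))=u^2\imp a=j(a)$. Moreover $u\,j(a)=ua$, since $a\le j(a)$ and $u\,j(a)=u\cdot u\,j(a)\le ua$. Therefore
$$
j(a)\imp j(b)=u\,j(a)\imp b=ua\imp b=j(a\imp b).
$$

For the product, put $p=j(a)j(b)$ and $x=j(ab)$. From $up=uab\le ab$ we get $p\le x$. To prove $x\le p$, let $d=x\imp p$.
\begin{itemize}
\item Since $x\le j(a)$ and $x\le j(b)$, we have $x^2\le p$, that is, $x\le d$.
\item Since $ux\le ab\le p$, we have $u\le d$, and so $d\imp x\le u\imp x=x$.
\end{itemize}
By \eqref{div}, $x=d(d\imp x)\le dx\le p$.
\end{proof}

The passage from the lemma to the next theorem is the one in \cite{AU}; we include it for completeness.

\begin{theorem}\label{hoops}
Every surjective homomorphism $g\colon\alg B\to\alg C$ of finite hoops has a section. Hence all finite hoops are finitely projective.
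\end{theorem}
\begin{proof}
Let $u$ be the product of all the elements of $g^{-1}(1)$. It is the least element of $g^{-1}(1)$, and it is idempotent because $g(u^2)=1$. Let $j(x)=u\imp x$; then $gj=g$. If $g(x)=g(y)$, then $u\le x\imp y$, so $j(x)\imp j(y)=j(x\imp y)=1$, and by symmetry $j(x)=j(y)$. By Lemma~\ref{endo}, the rule $f(g(x))=j(x)$ thus defines a homomorphism $f\colon\alg C\to\alg B$, and $gf=\mathrm{id}$. Any homomorphism $h$ into $\alg C$ now factors as $h=g(fh)$.
\end{proof}

For bounded hoops this section may fail to preserve $0$. In \cite{AU} it is corrected by a formula of Dzik \cite{Dzik}, whose verification uses the structure of subdirectly irreducible hoops and a theorem of Cignoli and Torrens on double negation. We enlarge the target of $g$ instead, so that every section preserves $0$. The surjectivity argument below is a Chinese remainder computation; a similar one appears in \cite{HKM}.

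\begin{theorem}\label{bounded}
A finite bounded hoop $\alg A$ is finitely projective among bounded hoops if and only if it admits a homomorphism to $\alg 2$.
\end{theorem}
\begin{proof}
If $\alg A$ is finitely projective, the projection $\alg A\times\alg 2\to\alg A$ has a section, whose second coordinate is a homomorphism $\alg A\to\alg 2$.

Conversely, assume that $\alg A$ has a homomorphism to $\alg 2$. Let $h\colon\alg A\to\alg C$ and $g\colon\alg B\to\alg C$ be homomorphisms of finite bounded hoops, with $g$ onto. Take $u$ and $j$ as in the previous proof and put $e=j(0)=\neg u$. Then $eu=0$, $g(e)=0$ and $e^2=j(0\cdot 0)=e$. By Lemma~\ref{endo}, $k(x)=e\imp x$ is a hoop endomorphism of $\alg B$. Its image $\alg D$ is a bounded hoop with least element $k(0)$, so
$$
G\colon\alg B\to\alg C\times\alg D,\qquad G(x)=(g(x),k(x)),
$$
is a homomorphism of bounded hoops. It has two further properties.
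\begin{itemize}
\item $G$ is onto. For $x,y\in B$, the element $z=(u\imp x)(e\imp y)$ satisfies
$$
g(z)=(1\imp g(x))(0\imp g(y))=g(x),\qquad k(z)=(eu\imp x)(e^2\imp y)=k(y).
$$
\item If $G(x)=G(0)$, then $x=0$. Indeed, $g(x)=g(0)$ gives $x\le j(x)=j(0)=e$. By \eqref{div} and $k(x)=k(0)$, it follows that $x=e(e\imp x)=e(e\imp 0)=0$.
\end{itemize}
By the first property and Theorem~\ref{hoops}, $G$ has a section $F$ as a homomorphism of hoops. By the second, $F$ preserves $0$. Let $\psi$ be the composite $\alg A\to\alg 2\to\alg D$. Then $f(a)=F(h(a),\psi(a))$ is a homomorphism of bounded hoops from $\alg A$ to $\alg B$, and $gf=h$.
\end{proof}

\begin{corollary}
In a locally finite variety of hoops, all finite algebras are projective. In a nontrivial locally finite variety of bounded hoops, the finite projective algebras are the finite algebras that admit a homomorphism to $\alg 2$.
\end{corollary}
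\begin{proof}
A finite member $\alg A$ of such a variety is a homomorphic image of a finite free algebra. If $\alg A$ is finitely projective, this surjection has a section, so $\alg A$ is a retract of a free algebra and hence projective. Theorems~\ref{hoops} and~\ref{bounded} now give the first claim and the sufficiency in the second. For necessity, a nontrivial variety of bounded hoops contains $\alg 2$, and a section of $\alg A\times\alg 2\to\alg A$ again gives a homomorphism to $\alg 2$.
\end{proof}

The same statements hold for basic hoops and for BL-algebras. In these algebras the lattice operations are given by hoop terms \cite{AFM}, so every hoop homomorphism preserves them.

\section{Conclusions}

The theorem on $\FLew$ comes down to the fact that a real number strictly between $0$ and $1$ has infinitely many powers, and the theorems on hoops come down to Lemma~\ref{endo}. The argument of Section~\ref{sec:flew} is not specific to the bounded signature. With $(0,\frac12]$ in place of $[0,\frac12]$, Lemma~\ref{cover} holds for commutative integral residuated lattices, and only the case $t>0$ of Theorem~\ref{main} arises. Hence the only finite projective algebra in that variety is the trivial one.

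We have not reproved the Kowalski--Ono theorem on splitting algebras; our point is that the result on projectivity does not need it. Nor have we revisited the remaining topics of \cite{AU}, such as its alternative proof of the Balbes--Horn description of finite projective Heyting algebras.

\end{document}
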